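\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Ab}{\operatorname{Ab}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{Kadison-Singer paving estimates without interlacing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Leake and Ravichandran that a positive contraction with diagonal entries at most $\alpha\le (r-1)^2/r^2$ has an $r$ paving of norm at most $\bigl(\sqrt{1/r-\alpha/(r-1)}+\sqrt{\alpha}\bigr)^2$.

The proof uses no interlacing families. The paving is selected by averaging a linear functional, and the barrier estimate is a term by term comparison of two sums. Nothing is assumed beyond linear algebra, calculus and partial fractions.
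\end{abstract}

\maketitle

\section{Introduction}

Kadison and Singer \cite{KS} asked whether a pure state on the diagonal operators on $\ell^2(\mathbb N)$ has only one extension to a state on all bounded operators. Anderson \cite{And} turned this into a question about paving finite matrices, which Marcus, Spielman and Srivastava (MSS) answered in \cite{MSS}.

For Hermitian matrices, $X\succeq Y$ means that $X-Y$ is positive semidefinite (PSD). A \emph{PSD contraction} is a matrix $A$ with $0\preceq A\preceq I$. An \emph{$r$ paving} is a tuple $(Q_1,\ldots,Q_r)$ of diagonal projections, possibly zero, whose sum is $I$. We write $\mathcal P_r$ for the set of all $r^n$ such tuples in $M_n(\mathbb C)$, and put
\[
\chi_r[A](z):=\sum_{(Q_1,\ldots,Q_r)\in\mathcal P_r}\det\Bigl[zI-\sum_{k=1}^r Q_kAQ_k\Bigr].
\]
This is the $r$ characteristic polynomial of \cite{LR}.\footnote{It is defined there by giving weight $r^c$ to each permutation with $c$ cycles in the expansion of $\det[zI-A]$. The definitions agree, since such a permutation preserves exactly $r^c$ colourings of $[n]$ with $r$ colours.}

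MSS showed that a PSD contraction with diagonal entries at most $\alpha$ has an $r$ paving whose blocks have norm at most $(\sqrt{1/r}+\sqrt\alpha)^2$. Bownik, Casazza, Marcus and Speegle \cite{BCMS} improved this for $r=2$, and Br\"and\'en \cite{Bra} obtained improvements for all $r$. Our subject is the following estimate, which agrees with these for $r=2$ and is stronger for $r>2$. Its two assertions are Theorems 1.4 and 5.6 of \cite{LR}.

\begin{theorem}[Leake-Ravichandran]\label{Main}
Let $r\ge2$ be an integer, let $0<\alpha\le (r-1)^2/r^2$, and let $A\in M_n(\mathbb C)$ be a PSD contraction with $A_{ii}\le\alpha$ for all $i$. Then some $r$ paving satisfies
\[
\|Q_kAQ_k\|\le\left(\sqrt{\frac1r-\frac{\alpha}{r-1}}+\sqrt\alpha\right)^2,\qquad k\in[r].
\]
Moreover, $\chi_r[A]$ is real rooted and its largest root obeys the same bound.
\end{theorem}

The case $r=4$, $\alpha=1/2$ reads as follows.

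\begin{corollary}
Every PSD contraction with diagonal entries at most $1/2$ has a $4$ paving whose blocks have norm at most $(7+2\sqrt6)/12<1$.
\end{corollary}

We know of two earlier proofs of Theorem \ref{Main}: the original one, and that of Xu, Xu and Zhu \cite{XXZ}, who extend it to summands of higher rank. Each sets up an interlacing family, rewrites its average as a generalized determinant, and bounds the roots of the latter by a barrier argument. The recent algorithmic solutions of the Kadison-Singer problem \cite{EJ,JSS,Kat} take a different route, but as far as we know they do not reach these constants. For two blocks, \cite{JSS} gives $1/2+1.69\sqrt\alpha$, while Theorem \ref{Main} gives $1/2+\sqrt{2\alpha(1-2\alpha)}$.

Here is the plan of our proof. We work with polynomials $p$ of a matrix variable, obtained from the determinant by applying operators $1-\partial_B$, where $\partial_B$ is the derivative in a PSD direction $B$. Let $\Ab_p$ be the set of Hermitian $Y$ such that $p(X)>0$ for all $X\succeq Y$. The argument is built on the equivalence
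\[
Y\in\Ab_{(1-\partial_B)p}\quad\Longleftrightarrow\quad Y\in\Ab_p\ \text{ and }\ \frac{\partial_Bp}{p}(Y)<1.
\]
The last condition is linear in $B$. If it holds for an average of rank one matrices, it holds for one of them, say $W$, and $1-\partial_W$ is just translation by $W$. So we apply $n$ averaged operators to the determinant, check that the desired multiple of $I$ lies in $\Ab$ of the result, and then remove the operators one at a time. Each removal assigns one index to a block.

This takes the place of interlacing families, common interlacers and Obreshkoff's theorem, and the paving is found without any formula for an expected characteristic polynomial. We keep the barrier method, but it becomes shorter. In \cite{LR} it requires differentiating roots with respect to a parameter, a lower bound on the smallest root of each partially differentiated polynomial, and an estimate for the diagonal of a resolvent. Here one partial fraction expansion replaces the first, the second is automatic, and the third is just the bound of $Y^{-1}$ by its norm.

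Several ingredients are borrowed. Barrier functions, and the choice of a rank one update by averaging, go back to Batson, Spielman and Srivastava \cite{BSS}. The operators $1-\partial$, their effect on stability, the multivariate barrier induction and the block diagonal encoding of a partition are from \cite{MSS}; see also Tao's account \cite{Tao}. The coordinate free use of $1-\partial_B$ follows Br\"and\'en, and a form of the equivalence above, for points already known to lie in a hyperbolicity cone, occurs in the proof of \cite[Theorem 3.1]{Bra}. The idea of setting one of $r$ roots aside and applying a mean inequality to the rest is from \cite[Proposition 4.3]{LR}. The partial fraction expansion is the classical one for rational Pick functions. Our contribution is the use of the equivalence in place of interlacing, together with the short form of the barrier step in Proposition \ref{step}. Everything we use is proved below.

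\section{Derivatives of the determinant}

For a polynomial $p$ in the entries of a matrix $Y\in M_N(\mathbb C)$, write
\[
\partial_Bp(Y):=\frac{d}{ds}\,p(Y+sB)\Big|_{s=0},\qquad \Phi_p^B:=\frac{\partial_Bp}{p}.
\]
The \emph{barrier function} $\Phi_p^B$ is linear in $B$, and $\Phi_{\det}^B(Y)=\tr(Y^{-1}B)$.

\begin{definition}
Let $\mathcal D$ be the set of polynomials $(1-\partial_{B_1})\cdots(1-\partial_{B_m})\det$, where $m\ge0$ and $B_1,\ldots,B_m$ are PSD.
\end{definition}

From now on $p\in\mathcal D$, and $B,C$ denote PSD matrices. Both $p$ and $\partial_Cp$ are real at Hermitian matrices. If $\rank B\le r$, then $\partial_B^{r+1}\det=0$. Since derivatives commute, $p(Y-sB)$ and $\partial_Cp(Y-sB)$ then have degree at most $r$ in $s$. In particular,
\begin{equation}\label{shift}
(1-\partial_W)p(Y)=p(Y-W)\qquad\text{if $W\succeq0$ and }\rank W\le1.
\end{equation}

We first record the stability of these polynomials.

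\begin{lemma}\label{stable}
If $\im Y:=(Y-Y^*)/2\mathrm i$ is positive definite, then $p(Y)\ne0$ and $\im\Phi_p^C(Y)\le0$.
\end{lemma}

\begin{proof}
The determinant has no zero in this region, as $Yv=0$ gives $v^*(\im Y)v=0$. Suppose $p$ has none. Then the roots $z_k$ of $z\mapsto p(Y+zC)$ lie in the open lower half plane, so $\Phi_p^C(Y)=-\sum_k1/z_k$ is either an empty sum or has negative imaginary part. In particular it is not $1$, so $(1-\partial_C)p=p\,(1-\Phi_p^C)$ has no zero in the region either. Both claims follow by induction.
\end{proof}

Stability determines the shape of a barrier function along a line.

\begin{lemma}\label{line}
Let $Y$ be Hermitian with $p(Y)\ne0$, and let $\rank B\le r$. There are real numbers $\mu_1,\ldots,\mu_r$ with $p(Y-sB)=p(Y)\prod_k(1-s\mu_k)$, so that
\begin{equation}\label{own}
\Phi_p^B(Y-sB)=\sum_{k=1}^r\frac{\mu_k}{1-s\mu_k}.
\end{equation}
Further, for each $C\succeq0$ there are $c_1,\ldots,c_r\ge0$ with
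\begin{equation}\label{other}
\Phi_p^C(Y-sB)=\Phi_p^C(Y)+\sum_{k=1}^r\frac{s\,c_k}{1-s\mu_k}.
\end{equation}
\end{lemma}

\begin{proof}
The degree bound gives the factorization, and hence \eqref{own}, with complex $\mu_k$, some possibly zero. It also shows that the numerator of
\[
h(z):=\Phi_p^C(Y-B/z)=\frac{z^r\,\partial_Cp(Y-B/z)}{p(Y)\prod_k(z-\mu_k)}
\]
is a polynomial. So $h$ is a real rational function with poles among the $\mu_k$, and $h(\infty)=\Phi_p^C(Y)$. Applying Lemma \ref{stable} to $Y-B/z+\mathrm i\epsilon I$ and letting $\epsilon\downarrow0$, we get $\im h(z)\le0$ in the upper half plane, away from the $\mu_k$.

Near a pole $\mu$ we have $h(z)\sim c\,(z-\mu)^{-m}$ with $c\neq0$. If $\im\mu>0$, then $\im(ce^{-\mathrm im\theta})\le0$ for all $\theta$, which is impossible. By conjugation symmetry, $\mu$ is therefore real. The same inequality for $0<\theta<\pi$ now forces $m=1$ and $c>0$. Thus $h(z)=h(\infty)+\sum_kc_k/(z-\mu_k)$ with $c_k\ge0$, and $z=1/s$ gives \eqref{other}. Finally, for $C=B$ every nonzero $\mu_k$ is a pole of $h$ by \eqref{own}, so all the $\mu_k$ are real.
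\end{proof}

Differentiating \eqref{other} at $s=0$, and using the symmetry of the second derivatives of $\log|p|$, we obtain
\begin{equation}\label{mono}
\partial_C\Phi_p^B(Y)=\partial_B\Phi_p^C(Y)=-\sum_{k=1}^rc_k\le0.
\end{equation}

\section{Selection of pavings}

A Hermitian matrix $Y$ is \emph{above the roots} of $p$, written $Y\in\Ab_p$, if $p(X)>0$ for all $X\succeq Y$. For example, $\Ab_{\det}$ is the set of positive definite matrices.

\begin{proposition}\label{key}
Let $q=(1-\partial_B)p$. Then $Y\in\Ab_q$ if and only if $Y\in\Ab_p$ and $\Phi_p^B(Y)<1$.
\end{proposition}

\begin{proof}
Suppose $Y\in\Ab_p$ and $\Phi_p^B(Y)<1$, and let $X\succeq Y$. By \eqref{mono}, $\Phi_p^B$ does not increase along the segment from $Y$ to $X$. Hence $q(X)=p(X)(1-\Phi_p^B(X))>0$.

Conversely, suppose $Y\in\Ab_q$ and let $X\succeq Y$. The derivative of $e^{-s}p(X+sB)$ is $-e^{-s}q(X+sB)$, so
\[
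p(X)=\int_0^\infty e^{-s}\,q(X+sB)\,ds>0.
\]
Thus $Y\in\Ab_p$, and $1-\Phi_p^B(Y)=q(Y)/p(Y)>0$.
\end{proof}

\begin{corollary}\label{select}
Let $B$ be the average of PSD matrices $W_1,\ldots,W_r$ of rank at most one. If $Y\in\Ab_{(1-\partial_B)p}$, then $Y-W_k\in\Ab_p$ for some $k$.
\end{corollary}

\begin{proof}
By Proposition \ref{key}, $Y\in\Ab_p$ and $\Phi_p^B(Y)<1$. By linearity, $\Phi_p^{W_k}(Y)<1$ for some $k$. By the proposition again, $Y$ is above the roots of $(1-\partial_{W_k})p$, and by \eqref{shift} this means that $Y-W_k\in\Ab_p$.
\end{proof}

\section{The barrier method}

The next proposition says that, where the barrier in the direction $B$ is small, applying $1-\partial_B$ costs no more than subtracting $tB$.

\begin{proposition}\label{step}
Let $1<t<r$ and define $\varphi>0$ by
\begin{equation}\label{phi}
\frac1\varphi=\frac t{t-1}-\frac t{r-1}.
\end{equation}
Let $\rank B\le r$ and $q=(1-\partial_B)p$. If $Y-tB\in\Ab_p$ and $\Phi_p^B(Y-tB)\le\varphi$, then
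\[
Y\in\Ab_q\qquad\text{and}\qquad\Phi_q^C(Y)\le\Phi_p^C(Y-tB)\quad\text{for all }C\succeq0.
\]
\end{proposition}

\begin{proof}
Clearly $Y\in\Ab_p$. Take $\mu_k$ and $c_k$ from Lemma \ref{line}. As $p(Y-sB)>0$ for all $s\le t$, we have $0\le\mu_k<1/t$. Fix $k$ and put $\sigma=\sum_{l\ne k}\mu_l$. By \eqref{own} and the convexity of $\mu\mapsto\mu/(1-t\mu)$ on $[0,1/t)$,
\begin{equation}\label{jensen}
\varphi\ge\sum_{l\ne k}\frac{\mu_l}{1-t\mu_l}\ge\frac{\sigma}{1-t\sigma/(r-1)}.
\end{equation}
By \eqref{phi}, this rearranges to $\sigma\le1-1/t$. So, for every $k$,
\[
1-\Phi_p^B(Y)=1-\sum_{l=1}^r\mu_l\ge\frac{1-t\mu_k}{t}>0.
\]
Proposition \ref{key} gives $Y\in\Ab_q$. Now take the logarithmic derivative of $q=p\,(1-\Phi_p^B)$ and use \eqref{mono} and \eqref{other}:
\begin{align*}
\Phi_q^C(Y)&=\Phi_p^C(Y)+\sum_{k=1}^r\frac{c_k}{1-\Phi_p^B(Y)}\\
&\le\Phi_p^C(Y)+\sum_{k=1}^r\frac{t\,c_k}{1-t\mu_k}=\Phi_p^C(Y-tB).\qedhere
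\end{align*}
\end{proof}

It remains to apply Proposition \ref{step} and then Corollary \ref{select}, each $n$ times.

\begin{proof}[Proof of Theorem \ref{Main}]
Let $v_i=A^{1/2}e_i$, so that $\|v_i\|^2\le\alpha$ and $\sum_iv_iv_i^*=A$. Take $N=rn$. Let $W_{ik}$ be the block diagonal matrix with $v_iv_i^*$ in the $k$th of its $r$ blocks and zero elsewhere, and let $B_i=\frac1r\sum_kW_{ik}$. Then
\begin{equation}\label{data}
\rank B_i\le r,\qquad\tr B_i\le\alpha,\qquad\sum_{i=1}^nB_i\preceq\frac1r\,I.
\end{equation}
Put $p_0=\det$ and $p_i=(1-\partial_{B_i})p_{i-1}$.

Suppose first that $\alpha<(r-1)^2/r^2$. Then $\beta:=1/r-\alpha/(r-1)$ exceeds $1/r^2$, so $t:=1+\sqrt{\alpha/\beta}$ lies in $(1,r)$. With $\varphi$ as in \eqref{phi}, the number
\[
x:=\frac tr+\frac\alpha\varphi=t\beta+\frac{t\alpha}{t-1}=\bigl(\sqrt\beta+\sqrt\alpha\bigr)^2
\]
is the bound in the theorem. Let $Y_i=xI-t\sum_{j>i}B_j$. We claim that for $0\le i\le n$,
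\[
Y_i\in\Ab_{p_i}\qquad\text{and}\qquad\Phi_{p_i}^{B_j}(Y_i)\le\varphi,\quad j\in[n].
\]
For $i=0$, \eqref{data} gives $Y_0\succeq(\alpha/\varphi)I$, and hence $\tr(Y_0^{-1}B_j)\le\varphi$. Since $Y_{i-1}=Y_i-tB_i$, the inductive step is Proposition \ref{step}. In particular, $xI\in\Ab_{p_n}$.

Now apply Corollary \ref{select} for $i=n,n-1,\ldots,1$. This produces $k_n,\ldots,k_1\in[r]$ such that $xI-\sum_iW_{ik_i}$ lies in $\Ab_{\det}$, that is, is positive definite. Let $Q_k$ be the diagonal projection onto the coordinates $\{i:k_i=k\}$. The $k$th block of $\sum_iW_{ik_i}$ is $A^{1/2}Q_kA^{1/2}$, and therefore
\[
\|Q_kAQ_k\|=\|A^{1/2}Q_kA^{1/2}\|<x,\qquad k\in[r].
\]

For the assertion about $\chi_r[A]$, note that $p_i(Y)=\frac1r\sum_kp_{i-1}(Y-W_{ik})$ by \eqref{shift}. As $A^{1/2}Q_kA^{1/2}$ and $Q_kAQ_k$ have the same characteristic polynomial,
\[
r^np_n(zI)=\sum_{(Q_1,\ldots,Q_r)\in\mathcal P_r}\ \prod_{k=1}^r\det[zI-Q_kAQ_k]=z^{(r-1)n}\chi_r[A](z).
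\]
By Lemma \ref{stable} this polynomial is real rooted, whatever the value of $\alpha$. It has no root in $[x,\infty)$ because $xI\in\Ab_{p_n}$.

Finally, if $\alpha=(r-1)^2/r^2$, the bound equals $1$. Every paving then satisfies it, and every term of $\chi_r[A](z)$ is positive for $z>1$.
\end{proof}

\section{Concluding remarks}

The rank one hypothesis in Corollary \ref{select} can be dropped. Suppose that $W\succeq0$, $Y\in\Ab_p$ and $\Phi_p^W(Y)<1$, and let $X\succeq Y$. The numbers $\mu_k$ that Lemma \ref{line} attaches to $X$ and $W$ are nonnegative, and their sum is $\Phi_p^W(X)<1$. Hence $p(X-W)=p(X)\prod_k(1-\mu_k)>0$, so $Y-W\in\Ab_p$. The corollary therefore holds for any convex combination of PSD matrices.

The barrier induction used only \eqref{data}. So let $W_1,\ldots,W_n$ be independent, finitely supported random PSD matrices with
\[
\sum_i\mathbb EW_i\preceq I,\qquad\rank\mathbb EW_i\le r,\qquad\tr\mathbb EW_i\le\epsilon,
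\]
where $0<\epsilon<(r-1)^2/r$. Taking $B_i=\mathbb EW_i/r$ and $\alpha=\epsilon/r$, we find an outcome with
\[
\Bigl\|\sum_iW_i\Bigr\|\le\left(\sqrt{1-\frac{\epsilon}{r-1}}+\sqrt\epsilon\right)^2.
\]
This is the main estimate of \cite{XXZ}. Taking $r$ large gives the bound $(1+\sqrt\epsilon)^2$ of \cite{MSS}, in the arbitrary rank form due to Cohen \cite{Coh} and Br\"and\'en \cite{Bra}.

Leake and Ravichandran conjecture that the largest root of $\chi_r[A]$ is at most $\frac1r\bigl(\sqrt{1-\alpha}+\sqrt{(r-1)\alpha}\bigr)^2$ whenever $\alpha\le1-1/r$. The distance between this and Theorem \ref{Main} corresponds to the term discarded in \eqref{jensen}. If $\mu_1,\ldots,\mu_r$ were equal at every step, we could replace $\varphi$ by $r\varphi/(r-1)$, and optimizing over $t$ would give exactly the conjectured value. They are equal at the first step but need not remain so, and we do not prove the conjecture.

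\end{document}
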